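\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\e}{\epsilon}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[The unimodularity conjecture and unipotent flows]{Unipotent flows and the exceptions to Effros--Shen's unimodularity conjecture}
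\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Effros and Shen conjectured that every dimension group structure on $\Z^n$ is the limit of a sequence of nonnegative unimodular $n\times n$ matrices, and Riedel found counterexamples.
Using Ratner's theorem, we show that a simple group with $d\leq n-2$ extreme states can be a counterexample for only two reasons: the common kernel of its states lies in an eigenspace for the action of a number field, or this kernel is singular in a strong Diophantine sense.
When $n$ is odd and the second alternative is excluded, the first is necessary and sufficient for failure.
It follows that the conjecture holds for all simple groups of rank $n$ with $d$ extreme states and algebraic coefficients exactly when $d\leq n/2$ or $d<n-n/p$, where $p$ is the least prime factor of $n$.
\end{abstract}

\maketitle

\section{Introduction}
Our main result is as follows.

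\begin{thm}
\label{MainResult}
Let $(G,G^+)$ be a simple dimension group with $G\cong\Z^n$, having $d\leq n-2$ extreme states.
Assume that $G$ is not hypersingular, and let $K$ be its multiplier field.
\begin{enumerate}
\item If $K=\Q$ then $(G,G^+)$ is \textbf{unimodular}; that is, it is the limit of an inductive system of ordered groups
\[ (\Z^n,\Z^n_{\geq 0}) \xrightarrow{A_1} (\Z^n,\Z^n_{\geq 0}) \xrightarrow{A_2} \cdots, \qquad A_i\in\GL_n(\Z). \]
\item If $[K:\Q]\geq 3$ then $(G,G^+)$ is not unimodular.
\item If $[K:\Q]=2$ then $n$ is even and $n\leq 2d$.
For $n=2d$, the group is unimodular.
For $n<2d$, it can be unimodular only if its extreme states satisfy a nontrivial polynomial equation, determined by their linear span.
\end{enumerate}
\end{thm}

To explain the terms, identify $G$ with $\Z^n$ and extend the states linearly to $\R^n$.
Their common kernel $N$ has dimension $m:=n-d$.
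The \textbf{multiplier field} is the number field
\[ K:=\{\mu\in\R: \text{some } \theta\in M_n(\Q) \text{ satisfies } \theta x=\mu x \text{ for all } x\in N\}. \]
Next, for $Q\geq 1$ put
\[ \psi(Q):=\min\{\|f|_N\| : f\in\Hom(\Z^n,\Z),\ 0<\|f\|\leq Q\}. \]
Dirichlet's theorem gives $\psi(Q)=O(Q^{-d/m})$, and $N$ is singular in Khintchine's sense if $\psi(Q)=o(Q^{-d/m})$.
When $m\geq 2$, we call $G$ \textbf{hypersingular} if it satisfies the much stronger pair of conditions
\begin{equation}
\label{Hypersingular}
\limsup_{Q\to\infty} Q^{\frac dm+m-1}\psi(Q)<\infty \quad\text{and}\quad \liminf_{Q\to\infty} Q^{n-1}\psi(Q)<\infty.
\end{equation}
This never happens if $G$ is \textbf{algebraic}, by which we mean that $N$ is spanned by vectors with algebraic coordinates.

The unimodularity conjecture of Effros and Shen \cite{EffrosShen} asserts that every finitely generated dimension group is unimodular.
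It asks for a multidimensional continued fraction expansion of the state space, or equivalently, for a Bratteli diagram whose width is no larger than the rank of the group.
Unimodular groups also arise in symbolic dynamics, as the dimension groups of primitive unimodular proper $\mathcal S$-adic subshifts \cite{Sadic}.
The conjecture holds for totally ordered groups (Elliott \cite{Elliott}), for lattice ordered groups (Marra \cite{Marra}), and for simple groups with one state (Riedel \cite{Riedel:positive}).
Riedel \cite{Riedel:counter} showed that it fails in general, already for simple groups with $n=3$ and $d=2$.
Tikuisis \cite{Tikuisis} proved that its analogue for ordered vector spaces over any subfield of $\R$ is true.

Tikuisis's theorem shows that convex geometry puts nothing in the way of the conjecture, and leaves the question of what does.
Theorem \ref{MainResult} answers this for $d\leq n-2$: the only possible causes of failure are an irrational multiplier and the conditions \eqref{Hypersingular}.
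In particular, we find exactly the pairs $(n,d)$ for which all algebraic groups are unimodular (Corollary \ref{Algebraic}); they include every pair with $d\leq n/2$, and every pair with $n$ prime and $d\leq n-2$.
The case of nonsimple groups reduces to the simple one (Corollary \ref{Nonsimple}).
For $d=n-1\geq 2$ there is no such rigidity, as the counterexamples then have full Hausdorff dimension (Corollary \ref{Dimension}).
The contrast resembles the one between binary and higher quadratic forms in Oppenheim's conjecture.
We do not classify the groups with $d=n-1$, the hypersingular groups, or the groups satisfying the equation in (iii).

The substance of the theorem is part (i).
Its negative assertions are elementary, and are included to show how close (i) is to a characterization.
We reduce (i) to the density of a family of expanding unipotent orbit pieces in $\SL_n(\R)/\SL_n(\Z)$.
Such families were studied by Kleinbock, de Saxc\'e, Shah and Yang \cite{KSSY} for $n=3$, and by Shah and Yang \cite{ShahYang} in general.
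Shah and Yang determine when the whole family equidistributes, and find three obstructions: one from rational approximation, one from number fields, and one from symplectic forms.
Our division into three cases comes from their work.
We need equidistribution only along a subsequence, and we show that for this the symplectic obstruction disappears, while the first must be present at every scale.

\section{Preliminaries}
\label{PrelimSec}
A \textbf{dimension group} is a directed, unperforated ordered abelian group with Riesz interpolation.
It is \textbf{simple} if it has no order ideals other than $0$ and itself.
We refer to \cite{Goodearl} for the general theory.

The noncyclic simple dimension groups on $G=\Z^n$ are described in \cite{EHS,EffrosShen:geometry}; see also \cite[Chapter 14]{Goodearl}.
They are exactly the ordered groups obtained by taking a linear map $\pi=(\tau_1,\dots,\tau_d):\R^n\to\R^d$ with $\pi(\Z^n)$ dense, and setting
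\[ P:=\pi^{-1}(\R_{>0}^d), \qquad G^+:=\{0\}\cup(\Z^n\cap P). \]
Up to positive scalars, $\tau_1,\dots,\tau_d$ are the extreme states, so $N=\ker\pi$.
By Kronecker's theorem, density of $\pi(\Z^n)$ is equivalent to the condition that
\begin{equation}
\label{Irrational}
N \text{ lies in no proper rational subspace of } \R^n.
\end{equation}
In particular, $m\geq 1$ and $\psi(Q)>0$.
This notation is used throughout.

By \eqref{Irrational}, a rational matrix is determined by its restriction to $N$.
Thus each $\mu\in K$ comes from a unique $\theta$, and $\mu\mapsto\theta$ embeds $K$ in $M_n(\Q)$ as a unital $\Q$-algebra.
So $K$ is indeed a number field, and $\Q^n$ is a vector space over it.
If $q=[K:\Q]$, then each eigenspace of a primitive element has dimension $n/q$, whence
\begin{equation}
\label{DegreeBound}
q \mid n \quad\text{and}\quad m\leq n/q.
\end{equation}

A \textbf{positive basis} is a $\Z$-basis of $G$ contained in $G^+$, and its \textbf{cone} is the set of its nonnegative real linear combinations.
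To give an inductive system as in Theorem \ref{MainResult} (i) is to give a sequence of positive bases whose cones increase and cover $G^+$.
Since $G^+$ is countable, $G$ is unimodular if and only if
\begin{equation}
\label{Criterion}
\text{each finite subset of $G^+$ lies in the cone of a positive basis.}
\end{equation}
This equivalence does not require simplicity.

We shall use the following observation twice.
If the union of an increasing sequence of convex sets contains a dense subset of $P$, then every compact subset of $P$ lies in the interior of one of them.
Indeed, each point of $P$ is interior to a simplex with vertices in the dense subset.

By \cite[Theorem 1.1]{Tikuisis}, the positive cone of a finite dimensional directed ordered real vector space with Riesz interpolation is the union of an increasing sequence of cones generated by bases.
This applies to $(\R^n,\{0\}\cup P)$, and yields the following.

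\begin{lemma}
\label{RealSolution}
For every compact $F'\subseteq P$ there is a basis of $\R^n$, contained in $P$, whose cone contains $F'$ in its interior.
\end{lemma}

We next state what we need about unipotent flows.
Let $\Gamma:=\SL_n(\Z)$ and $X:=\SL_n(\R)/\Gamma$, and let $U$ be a nontrivial connected unipotent subgroup of $\SL_n(\R)$.
Let $\cH$ be the set of proper closed connected subgroups $H$ such that $H\cap\Gamma$ is a lattice in $H$, and the group generated by the one-parameter unipotent subgroups of $H$ acts ergodically on $H/(H\cap\Gamma)$.
The Lie algebra of $H\in\cH$ has the form $\fh\otimes\R$ for a subalgebra $\fh\subsetneq\mathfrak{sl}_n(\Q)$ \cite[Proposition 3.2]{Shah91}.
Fix a nonzero vector
\[ p_H\in\textstyle\bigwedge^{\dim H}\fh\subseteq\bigwedge^{\dim H}\mathfrak{sl}_n(\R). \]
As $p_H$ is rational, any bounded set contains only finitely many points of $\Gamma p_H$.
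Let $X_H\subseteq X$ be the image of the set of those $g$ for which $g^{-1}Ug$ is contained in $H$, but in no smaller member of $\cH$.

Let $B$ be the open unit ball of some $\R^k$.
Call $\phi:\R^k\to\SL_n(\R)$ \textbf{affine} if its entries are polynomials of degree at most one, and let $\nu_\phi$ be the image of normalized Lebesgue measure on $B$ under $s\mapsto\phi(s)\Gamma$.

\begin{thm}
\label{Flows}
The following hold.
\begin{enumerate}
\item \textup{(Nondivergence; \cite[Theorem 5.2]{KM}, applied to dual lattices.)}
For each $\e>0$ there is a compact $\cK\subseteq\SL_n(\R)$ such that $\nu_\phi(\cK\Gamma/\Gamma)>1-\e$ whenever $\phi$ is affine and $\sup_{s\in B}\|\phi(s)\cdot w\|\geq 1$ for all nonzero decomposable $w\in\bigwedge^j\Hom(\Z^n,\Z)$, $0<j<n$.
\item \textup{(Ratner \cite{Ratner}; see \cite[Theorem 2.2]{MozesShah}.)}
If $\nu$ is a $U$-invariant probability measure on $X$ other than Haar measure, then $\nu(X_H)>0$ for some $H\in\cH$.
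\item \textup{(Linearization; \cite{DM}, in the form \cite[Theorem 4.1]{Shah96}.)}
Given $H\in\cH$, a compact $Y\subseteq X_H$ and $\e>0$, there are an open set $\Psi\supseteq Y$ and a constant $C$ with the following property.
If $\phi$ is affine and $\nu_\phi(\Psi)\geq\e$, then $\sup_{s\in B}\|\phi(s)\gamma\cdot p_H\|\leq C$ for some $\gamma\in\Gamma$.
\end{enumerate}
\end{thm}

Finally, we use a classical fact about Lie algebras.

\begin{thm}[{see \cite[Theorem 1.5]{Katz}}]
\label{RankOne}
A semisimple subalgebra of $\mathfrak{sl}_n(\C)$ which acts irreducibly on $\C^n$ and contains a nilpotent matrix of rank one is either $\mathfrak{sl}_n(\C)$ or the symplectic algebra of a nondegenerate alternating form.
\end{thm}

\section{Outline of the proof}
For a fixed finite set $F\subseteq G^+$, the real bases which would serve in \eqref{Criterion} contain a nonempty open set, by Lemma \ref{RealSolution}.
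The problem is to find an integral one.
We have some freedom, because a linear map which only moves points parallel to $N$ does not affect positivity.
We use maps $\phi_t(s)$ which, up to a scalar, shrink one line $\R\ell(s)\subseteq N$ by the factor $e^{-nt}$.
Lemma \ref{Reduction} shows that $G$ is unimodular as soon as the lattices $\phi_t(s)\Z^n$ are dense in $X$.

When $m\geq 2$ the line can be varied, and for fixed $t$ these lattices fill a large piece of a unipotent orbit.
Lemma \ref{Equidistribution} shows that if they are not dense, then for every $t$ there is an integral tensor which stays bounded along the whole piece.
The tensor represents a subspace, an endomorphism or a symplectic form.

The three possibilities are then examined in turn.
Endomorphisms at arbitrarily large times give an irrational multiplier (Lemma \ref{Endomorphisms}).
A symplectic form stays bounded only for a bounded time, and when it is replaced by another, the quotient of the two is an endomorphism (Lemma \ref{Symplectic}).
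So if $K=\Q$, subspaces must occur with bounded gaps, and this makes $G$ hypersingular (Lemma \ref{Subspaces}).

For the negative assertions, we rescale a sequence of positive bases and take a limit, in which the extreme states have disjoint supports (Lemma \ref{LimitShape}).
An integral multiplier then appears as an eigenvalue of a $2\times 2$ matrix with integral trace and determinant (Lemma \ref{Obstruction}).

\section{The proof in detail}
Until the end of the proof of Lemma \ref{Subspaces}, assume that $m\geq 2$, so that $n\geq 3$.
Fix a basis $b_1,\dots,b_n$ of $\R^n$ such that $b_1,\dots,b_m$ span $N$, and let $\beta(x)$ be the coefficient of $b_1$ in $x$.
For $t\in\R$ and $s=(s_2,\dots,s_m)\in\R^{m-1}$, define $a_t,u(s)\in\SL_n(\R)$ by
\[ a_tb_1:=e^{-(n-1)t}b_1, \quad a_tb_i:=e^tb_i\ \ (i>1), \qquad u(s)x:=x+\beta(x)\sum_{i=2}^m s_ib_i, \]
and put
\[ \phi_t(s):=a_tu(s), \qquad \ell(s):=u(s)^{-1}b_1=b_1-\sum_{i=2}^m s_ib_i. \]
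We take $U:=u(\R^{m-1})$, and let $B$ be the open unit ball of $\R^{m-1}$.
Each $\phi_t$ is affine, and
\begin{equation}
\label{Expanding}
u(s')\phi_t(s)=\phi_t(s+e^{-nt}s').
\end{equation}
Norms are the standard Euclidean ones.
Constants implied by $\ll$, $\asymp$ and $O(\cdot)$ may depend on $b_1,\dots,b_n$.

\begin{lemma}
\label{Reduction}
If $\{\phi_t(s)\Gamma: t\geq 0,\ s\in B\}$ is dense in $X$, then $G$ is unimodular.
\end{lemma}

\begin{proof}
We verify \eqref{Criterion} for a finite set $F\subseteq G^+\smallsetminus\{0\}$.
The set
\[ F':=\Big\{x+\beta(x)\sum_{i=1}^m r_ib_i : x\in F,\ |r_i|\leq 1\Big\} \]
is a compact subset of $P$.
Let $\Omega$ consist of those $g\in\SL_n(\R)$ whose columns lie in $P$ and for which $F'\subseteq g(\R_{>0}^n)$.
It is open, and it is nonempty because the basis in Lemma \ref{RealSolution} can be reordered and rescaled to have determinant one.
By hypothesis, there are $\phi=\phi_t(s)$, with $t\geq 0$ and $s\in B$, and $\gamma\in\Gamma$, such that $\phi\gamma\in\Omega$.

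We have
\[ e^{-t}\phi x=x+\beta(x)\Big((e^{-nt}-1)b_1+\sum_{i=2}^m s_ib_i\Big). \]
Hence $\pi\phi=e^t\pi$, and so the columns of $\gamma$ lie in $P$ and form a positive basis.
The same formula gives $e^{-t}\phi F\subseteq F'\subseteq\phi\gamma(\R_{>0}^n)$, and therefore $F\subseteq\gamma(\R^n_{>0})$.
\end{proof}

\begin{notation}
A \textbf{structure} is an object of one of the following types:
\begin{enumerate}
\item[(\textbf{A})] a nonzero form $w=f_1\wedge\dots\wedge f_j$, where $f_i\in\Hom(\Z^n,\Z)$ and $0<j<n$;
\item[(\textbf{B})] a nonscalar matrix $\theta\in M_n(\Z)$;
\item[(\textbf{C})] a nondegenerate alternating form $\omega:\Z^n\times\Z^n\to\Z$.
\end{enumerate}
An element $g\in\SL_n(\R)$ acts on forms by composition with $g^{-1}$, and on matrices by conjugation.
For a structure $\sigma$, set
\[ \|\sigma\|_t:=\sup_{s\in B}\|\phi_t(s)\cdot\sigma\|, \]
and let $R(t)$ be the infimum of $\|\sigma\|_t$ over all structures $\sigma$.
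\end{notation}

The group $\Gamma$ permutes the structures of each type.
Also, since $\phi_{t+L}=a_L\phi_t$, the ratio $\|\sigma\|_{t+L}/\|\sigma\|_t$ lies between two positive constants depending only on $L$.

\begin{lemma}
\label{FiniteOrbit}
Let $\fh\subsetneq\mathfrak{sl}_n(\Q)$ be a subalgebra such that $\fh\otimes\R$ contains a nilpotent matrix of rank one.
Then some structure has a finite orbit under the normalizer of $\fh$ in $\Gamma$.
\end{lemma}

\begin{proof}
If the $\fh$-module $\Q^n$ is not semisimple, then the normalizer preserves its socle.
If it is semisimple but not isotypic, then the normalizer permutes its isotypic components.
In both cases a proper nonzero subspace has a finite orbit.
The exterior product of a $\Z$-basis of its annihilator in $\Hom(\Z^n,\Z)$ is determined up to sign, and is a structure of type (\textbf{A}) with finite orbit.

If $\Q^n$ is isotypic of multiplicity $k$, then the rank of every element of $\fh\otimes\R$ is divisible by $k$, so $k=1$.
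We may therefore assume that $\Q^n$ is irreducible, and then the commutant $D$ of $\fh$ is a division algebra.
If the centre of $D$ is not $\Q$, choose in it a nonscalar integral matrix $\theta$.
The conjugates of $\theta$ under the normalizer lie in the same field and have the same minimal polynomial, so there are finitely many of them.

If the centre of $D$ is $\Q$, then $D\otimes\C\cong M_k(\C)$ for some $k$, and $\C^n$ is isotypic of multiplicity $k$.
Again $k=1$.
So $\fh\otimes\C$ is irreducible and, consisting of traceless matrices, it is semisimple.
By Theorem \ref{RankOne} it is a symplectic algebra.
Its invariant alternating forms make up a line, which is defined over $\Q$.
A primitive integral form on this line has type (\textbf{C}), and is preserved up to sign by the normalizer.
\end{proof}

\begin{lemma}
\label{Equidistribution}
If $t_k\to\infty$ and $R(t_k)\to\infty$, then the measures $\nu_k:=\nu_{\phi_{t_k}}$ converge weakly to Haar measure on $X$.
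\end{lemma}

\begin{proof}
We may assume that $R(t_k)\geq 1$ for all $k$.
By Theorem \ref{Flows} (i), the sequence $(\nu_k)$ is tight; in particular, there is a compact $\cK$ with $\nu_k(\cK\Gamma/\Gamma)>1/2$ for all $k$.
Suppose, passing to a subsequence, that $\nu_k$ converges to a probability measure $\nu$ other than Haar measure.
By \eqref{Expanding}, $\nu$ is $U$-invariant.
Theorem \ref{Flows} (ii) gives $H\in\cH$ and a compact $Y\subseteq X_H$ with $\nu(Y)>0$.
Apply Theorem \ref{Flows} (iii) with $\e=\nu(Y)/2$.
As $\Psi$ is open, $\nu_k(\Psi)\geq\e$ for large $k$, and we obtain $\gamma_k\in\Gamma$ with
\begin{equation}
\label{pHBounded}
\|\phi_{t_k}(s)\gamma_k\cdot p_H\|\leq C \quad\text{for all } s\in B.
\end{equation}

Since $X_H$ is nonempty, $H$ contains a conjugate of $U$.
The nonzero elements of the Lie algebra of $U$ are nilpotent of rank one.
So Lemma \ref{FiniteOrbit} gives a structure $\sigma$ with finite orbit under the stabilizer $\Gamma_H$ of $p_H$ in $\Gamma$.

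For $s$ in a subset of $B$ of at least half the measure, we can write $\phi_{t_k}(s)\gamma_k=g\gamma$ with $g\in\cK$ and $\gamma\in\Gamma$.
By \eqref{pHBounded}, $\gamma\cdot p_H$ is bounded independently of $s$ and $k$.
Thus $\gamma$ lies in a fixed finite union of left cosets of $\Gamma_H$, and $\gamma\cdot\sigma$ lies in a fixed finite set.
It follows that $\phi_{t_k}(s)\gamma_k\cdot\sigma$ is bounded on this subset of $B$, uniformly in $k$.

This expression is a polynomial in $s$ of degree at most $n$.
By the Remez inequality, the supremum over $B$ of such a polynomial is at most a constant times its supremum over any subset of half the measure.
Hence $\|\gamma_k\cdot\sigma\|_{t_k}$ is bounded, contradicting $R(t_k)\to\infty$.
\end{proof}

\begin{lemma}
\label{Endomorphisms}
Suppose that $K=\Q$, and let $C>0$.
For all sufficiently large $t$, no structure $\theta$ of type \textup{(\textbf{B})} satisfies $\|\theta\|_t\leq C$.
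\end{lemma}

\begin{proof}
Suppose that $t\geq 0$ and $\|\theta\|_t\leq C$.
In the basis $b_1,\dots,b_n$, and for $i,j>1$, conjugation by $a_t$ fixes the $(i,j)$ entry of a matrix and multiplies the $(i,1)$ entry by $e^{nt}$.
Thus the last $n-1$ rows of $u(s)\theta u(s)^{-1}$ are $O(C)$, and their first entries are $O(Ce^{-nt})$.
Since $u(s)^{\pm1}$ is bounded on $B$, this says that for $s\in B$ and $x\in\R^n$,
\[ \dist(\theta x,\R\ell(s))\ll C\|x\| \quad\text{and}\quad \dist(\theta\ell(s),\R\ell(s))\ll Ce^{-nt}. \]
The first estimate, used for two fixed distinct values of $s$, gives $\|\theta\|\ll C$.
So $\theta$ belongs to a finite set which does not depend on $t$.

If the lemma were false, a single $\theta$ would therefore occur for arbitrarily large $t$.
By the second estimate, every $\ell(s)$ with $s\in B$ is then an eigenvector of $\theta$.
The multiples of these vectors contain a nonempty open subset of $N$, so $N$ lies in one eigenspace.
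The eigenvalue $\mu$ belongs to $K=\Q$, and \eqref{Irrational} gives $\theta=\mu I$, a contradiction.
\end{proof}

\begin{lemma}
\label{Symplectic}
Suppose that $K=\Q$, and let $C>0$.
There exists $L>0$ such that, for all sufficiently large $t$, there are no structures $\omega,\omega'$ of type \textup{(\textbf{C})} with $\|\omega\|_t\leq C$ and $\|\omega'\|_{t+L}\leq C$.
\end{lemma}

\begin{proof}
Here implied constants may depend on $C$, but not on $L$ or $t$.
Suppose that $\omega,\omega'$ are as stated, and identify bilinear forms with their matrices in the standard basis.
The action of $\SL_n(\R)$ preserves determinants, so
\[ 1\leq|\det\omega|\ll 1 \quad\text{and}\quad 1\leq|\det\omega'|\ll 1. \]
The integral matrix $\theta:=\adj(\omega)\,\omega'$ satisfies
\[ g\theta g^{-1}=\adj(g\cdot\omega)\,(g\cdot\omega') \quad\text{for all } g\in\SL_n(\R). \]
Hence $\|\theta\|_t$ is bounded in terms of $C$ and $L$.
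If $t$ is large, depending on $C$ and $L$, then Lemma \ref{Endomorphisms} forces $\theta$ to be scalar.
Thus $\omega'=c\omega$, and comparing determinants gives $|c|\asymp 1$.
Consequently $\|a_r\cdot\omega\|\ll 1$ both for $r=t$ and for $r=t+L$.

For $i,j>1$, we have
\[ (a_r\cdot\omega)(b_1,b_j)=e^{(n-2)r}\omega(b_1,b_j), \qquad (a_r\cdot\omega)(b_i,b_j)=e^{-2r}\omega(b_i,b_j). \]
At $r=t+L/2$ we therefore get $\|a_r\cdot\omega\|\ll e^{-L/2}$.
If $L$ was chosen large enough, this contradicts $|\det\omega|\geq 1$.
\end{proof}

\begin{lemma}
\label{Subspaces}
Suppose there exists $C$ such that, for all sufficiently large $t$, some structure $w$ of type \textup{(\textbf{A})} satisfies $\|w\|_t\leq C$.
Then $G$ is hypersingular.
\end{lemma}

\begin{proof}
Implied constants may again depend on $C$.
Let $Q=e^t$ be large, and let $w=f_1\wedge\dots\wedge f_j$ be the corresponding structure.
The $f_i$ generate a lattice of covolume $h:=\|w\|\geq 1$ in their real span $E$.
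Let $\delta$ be the norm of the restriction map $E\to N^*$; it is positive by \eqref{Irrational}.

The map $\phi_t(s)^{-1}$ sends $b_1$ to $Q^{n-1}\ell(s)$, and $b_i$ to $Q^{-1}b_i$ for $i>1$.
So for indices $i_1,\dots,i_j>1$ and $s\in B$,
\[ |w(b_{i_1},\dots,b_{i_j})|\ll Q^j \quad\text{and}\quad |w(\ell(s),b_{i_2},\dots,b_{i_j})|\ll Q^{j-n}. \]
The bases $(\ell(s),b_2,\dots,b_n)$ stay in a compact set of bases.
It follows that $h\ll Q^j$, and that the contraction of $w$ with $\ell(s)$ has norm $O(Q^{j-n})$.
Computing in an orthonormal basis of $E$, this norm equals
\[ h\cdot\max\{|f(\ell(s))|: f\in E,\ \|f\|=1\}. \]
Since the vectors $\ell(s)$ span $N$, we have shown that
\begin{equation}
\label{HeightBounds}
h\ll Q^j \quad\text{and}\quad h\delta\ll Q^{j-n}.
\end{equation}
In particular $\delta<1$ for large $Q$.
Restriction to $N$ is isometric on an $m$-dimensional space of functionals, which must then meet $E$ trivially.
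Hence $j\leq d$ and $\delta\ll Q^{-m}$.
With $\kappa:=\frac dm+m-1$, we obtain
\begin{equation}
\label{VolumeBound}
h\delta^m\ll Q^{j-n}Q^{-m(m-1)}=Q^{j-m(\kappa+1)}.
\end{equation}

Split $E$ orthogonally as $E_0\oplus E_1$, where $E_0$ is the kernel of restriction to $N$, so that $\dim E_1\leq m$.
For $A\geq 1$, consider the product of the ball of radius $AQ/2$ in $E_0$ and the ball of radius $(AQ/2)\min\{1,Q^{-\kappa-1}/\delta\}$ in $E_1$.
Each $f$ in this set has $\|f\|\leq AQ$ and $\|f|_N\|\leq AQ^{-\kappa}$.
By \eqref{HeightBounds} and \eqref{VolumeBound}, the volume of the set is
\[ \gg A^j\min\{Q^j,\ Q^{j-m(\kappa+1)}\delta^{-m}\}\gg A^jh. \]
If $A$ is a large enough constant, Minkowski's theorem provides a nonzero lattice point in it.
So $\psi(AQ)\leq AQ^{-\kappa}$ for all large $Q$, which is the first condition in \eqref{Hypersingular}.

Minkowski's theorem also gives a nonzero integral $f\in E$ with $\|f\|\ll h^{1/j}$.
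By \eqref{HeightBounds},
\[ \|f\|^{n-1}\|f|_N\|\leq\|f\|^n\delta\ll(h^{1/j}/Q)^{n-j}\ll 1. \]
Moreover $0<\|f|_N\|\ll h\delta\to 0$, so $\|f\|\to\infty$ as $Q\to\infty$.
This gives the second condition in \eqref{Hypersingular}.
\end{proof}

We turn to groups with irrational multipliers.
In the next three lemmas, any $m\geq 1$ is allowed and no Diophantine assumption is made.

Choose $y_1,\dots,y_d\in\R^n$ which $\pi$ maps to the standard basis of $\R^d$, and put $y:=y_1+\dots+y_d$.
Let $g_1,\dots,g_n$ be a positive basis whose cone has $y$ in its interior, and let $f_1,\dots,f_n$ be the dual basis.
Set $h_i:=f_i(y)>0$, and define an invertible map $c:\R^n\to\R^n$ and a $d\times n$ matrix $Z$ by
\begin{equation}
\label{Rescaled}
c(x):=\big(f_i(x)/h_i\big)_{i=1}^n, \qquad Z_{ji}:=h_i\tau_j(g_i).
\end{equation}
Then $Zc=\pi$ and $c(y)=(1,\dots,1)$.
In particular, $Z$ is nonnegative with row sums equal to $1$.

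\begin{lemma}
\label{LimitShape}
If $G$ is unimodular, then there is a sequence of positive bases along which $c$ and $Z$ converge, say to $c^\infty$ and $Z^\infty$, and each column of $Z^\infty$ has at most one nonzero entry.
\end{lemma}

\begin{proof}
Take positive bases whose cones increase and cover $G^+$.
The cones then cover $P\cap\Q^n$, so each point of $P$ is eventually in their interiors.
For $x\in\R^n$ we have $ry\pm x\in P$ for some $r>0$, and so eventually the coordinates of $c(x)$ lie in $[-r,r]$.
Thus $c$ and $Z$ are bounded, and we pass to a subsequence along which they converge.

Since $y_l+\e y\in P$ for all $\e>0$, each vector $c^\infty(y_l)$ is nonnegative.
These vectors sum to $(1,\dots,1)$, and $Z^\infty c^\infty(y_l)$ is the $l$th standard basis vector.
If $Z^\infty_{ji}>0$, it follows that $c^\infty(y_l)_i=0$ for $l\neq j$, and hence that $c^\infty(y_j)_i=1$.
For a given $i$, this can hold for only one $j$.
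\end{proof}

\begin{lemma}
\label{Obstruction}
Let $\theta\in M_n(\Z)$ act on $N$ as an irrational scalar $\mu$, and define $T\in M_d(\R)$ by $\pi\theta=T\pi$.
If $G$ is unimodular, then $\mu$ is quadratic.
Moreover, exactly $m$ diagonal entries of $T$ are then equal to the conjugate $\mu'$ of $\mu$, and the others are integers.
\end{lemma}

\begin{proof}
As $\theta-\mu I$ vanishes on $N$, it equals $\rho\pi$ for a linear map $\rho:\R^d\to\R^n$, and $\pi\rho=T-\mu I$.
Along the sequence from Lemma \ref{LimitShape},
\[ c\theta c^{-1}=\mu I+c\rho Z\longrightarrow M:=\mu I+c^\infty\rho Z^\infty. \]
The matrix $c\theta c^{-1}$ is a diagonal conjugate of the integral matrix of $\theta$ in the basis $g_1,\dots,g_n$.
Its principal minors are therefore integers, and so are those of $M$.

If column $i$ of $Z^\infty$ were zero, we would have $M_{ii}=\mu\notin\Z$.
Hence the nonempty sets $I_j:=\{i: Z^\infty_{ji}>0\}$, for $j=1,\dots,d$, partition $\{1,\dots,n\}$.
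The principal submatrix of $M-\mu I$ on $I_j$ has rank at most one, and its trace is $(Z^\infty c^\infty\rho)_{jj}=T_{jj}-\mu$.
So the corresponding submatrix of $M$ has characteristic polynomial
\[ (x-\mu)^{|I_j|-1}(x-T_{jj})\in\Z[x]. \]
If $|I_j|=1$, then $T_{jj}\in\Z$.
If $|I_j|>1$, then all conjugates of $\mu$ are roots, with equal multiplicities; this forces $\mu$ to be quadratic, $T_{jj}=\mu'$ and $|I_j|=2$.
The second case must occur for exactly $n-d=m\geq 1$ values of $j$.
\end{proof}

\begin{lemma}
\label{Quadratic}
If $[K:\Q]=2$ and $n=2d$, then $G$ is unimodular.
\end{lemma}

\begin{proof}
Let $\theta\in M_n(\Z)$ act on $N$ as an irrational $\mu$.
Then $N$ is the whole $\mu$-eigenspace, so $\pi\theta=\mu'\pi$.
As $N$ contains no nonzero rational vector, $\pi$ identifies $G$ with a $\Z[\mu']$-submodule of $\R^d$.
A finitely generated torsion-free module over a quadratic order is a direct sum of modules of rank one \cite{Bass}.
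Thus
\[ G=J_1v_1\oplus\dots\oplus J_dv_d, \]
where $J_1,\dots,J_d\subseteq\Q(\mu')$ are fractional ideals and $v_1,\dots,v_d$ is a basis of $\R^d$.

Each set $\{r\in\R: rJ_j\subseteq J_i\}$ is a nonzero $\Z[\mu']$-module, and so is dense in $\R$.
Using elementary matrices in the basis $v_1,\dots,v_d$, we see that the stabilizer of $G$ is dense in $\SL_d(\R)$.
The lines $\R v_j$ can therefore be chosen arbitrarily near to any $d$ independent lines.
Given a finite set $F\subseteq G\cap\R^d_{>0}$, we may thus arrange that $v_1,\dots,v_d\in\R^d_{>0}$ and that $F$ lies in the cone which they generate.
The $j$th coordinates of the elements of $F$ are then nonnegative elements of the rank two subgroup $J_j$ of $\R$.
By the continued fraction algorithm, they are nonnegative integral combinations of a positive basis of $J_j$.
Together these bases verify \eqref{Criterion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainResult}]
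(i)
Suppose that $R(t)<C$ for all large $t$, and take $L$ from Lemma \ref{Symplectic}.
By Lemmas \ref{Endomorphisms} and \ref{Symplectic}, for each large $t$ there is a structure $w$ of type (\textbf{A}) with $\|w\|_t\leq C$ or $\|w\|_{t+L}\leq C$.
In either case $\|w\|_t$ is bounded independently of $t$.
By Lemma \ref{Subspaces}, $G$ is hypersingular, contrary to assumption.

Hence $R(t_k)\to\infty$ along some sequence $t_k\to\infty$.
Haar measure on $X$ has full support, so Lemma \ref{Equidistribution} verifies the hypothesis of Lemma \ref{Reduction}, and $G$ is unimodular.

(ii)
Apply Lemma \ref{Obstruction} to a primitive element of $K$, scaled so that its matrix is integral.

(iii)
The first assertion is \eqref{DegreeBound}, and the case $n=2d$ is Lemma \ref{Quadratic}.
Let $n<2d$, and fix $\theta\in M_n(\Z)$ acting on $N$ as an irrational $\mu$.
By Lemma \ref{Obstruction}, unimodularity implies that
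\begin{equation}
\label{Equation}
\prod_{j=1}^d(T_{jj}-\mu')=0.
\end{equation}
Here $T$ is determined by $\tau_j\theta=\sum_l T_{jl}\tau_l$, so its entries are rational functions of the basis $\tau_1,\dots,\tau_d$ of the annihilator of $N$.
Since $m<n/2$, both $\mu$ and $\mu'$ are eigenvalues of $T$.
For any $r\in\R$, we can therefore form a basis in which $\tau_1$ is not an eigenvector and $\tau_2=\tau_1\theta-r\tau_1$, and this basis has $T_{11}=r$.
By symmetry no $T_{jj}$ is constant, so \eqref{Equation} is a nontrivial polynomial equation once denominators are cleared.
\end{proof}

\begin{remark*}
For $d=1$ and $n\geq 3$ the hypotheses of (i) always hold, so Riedel's positive theorem \cite{Riedel:positive} is recovered.
Indeed, $K=\Q$ by \eqref{DegreeBound}.
If $G$ were hypersingular, then $Q\psi(Q)\to 0$.
Functionals $f,f'$ attaining $\psi(Q)$ and $\psi(2Q)$ would satisfy $\|f\wedge f'\|\ll Q\psi(Q)$, and so be proportional for large $Q$.
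This would keep $\psi$ bounded away from zero.
\end{remark*}

\section{Consequences}

\begin{cor}
\label{Algebraic}
An algebraic group with $d\leq n-2$ is never hypersingular.
Moreover, let $1\leq d<n$, and let $p$ be the least prime factor of $n$.
Then all algebraic simple dimension groups on $\Z^n$ with $d$ extreme states are unimodular if and only if
\[ d\leq n/2 \quad\text{or}\quad d<n-n/p. \]
\end{cor}

\begin{proof}
Schmidt's subspace theorem \cite{Schmidt:book} says that if $L_1,\dots,L_k$ are independent linear forms in $k$ variables with algebraic coefficients and $\e>0$, then the integral solutions of $|L_1(f)\cdots L_k(f)|<\|f\|^{-\e}$ lie in finitely many proper rational subspaces.

Let $G$ be algebraic.
We claim that any rational space $E$ of functionals contains only finitely many nonzero integral $f$ with $\|f|_N\|\leq\|f\|^{-d-1/2}$.
If $E\neq 0$, then restriction $E\to N^*$ has rank $r\geq 1$, and its kernel has dimension at most $d$.
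Choose $r$ independent linear forms on $E$ given by evaluation at algebraic points of $N$, and complete them to a basis of algebraic forms.
At a solution $f$, their product is $O(\|f\|^{d-r(d+1/2)})=O(\|f\|^{-1/2})$.
The claim follows from the subspace theorem by induction on $\dim E$.
So $\psi(Q)\gg Q^{-d-1/2}$, and for $d\leq n-2$ the second condition in \eqref{Hypersingular} fails.

Suppose now that $m\geq n/2$ or $m>n/p$.
The case $n=2$ is settled by continued fractions, and otherwise $m\geq 2$.
By \eqref{DegreeBound}, either $K=\Q$, or $K$ is quadratic and $n=2d$.
Theorem \ref{MainResult} applies.

Conversely, suppose that $m<n/2$ and $m\leq n/p$.
Let $\mu=2^{1/p}$, identify $\Z^n$ with $\Z[\mu]^{n/p}$, and let $\theta$ be multiplication by $\mu$.
Its $\mu$-eigenspace $V$ has a basis $z_1,\dots,z_{n/p}$ defined over $\Q(\mu)$, and the Galois conjugates of $V$ span $\C^n$.
Put $z=\sum\alpha_iz_i$, where the $\alpha_i$ are real algebraic numbers which are linearly independent over $\Q(\mu)$.
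A rational functional which vanishes at $z$ vanishes on $V$, and hence is zero.
So any $m$-dimensional algebraic subspace $N$ with $z\in N\subseteq V$ satisfies \eqref{Irrational}, and any basis $\tau_1,\dots,\tau_d$ of its annihilator defines an algebraic simple dimension group.
If $p\geq 3$, this group is not unimodular, by Lemma \ref{Obstruction}.
If $p=2$, choose the basis so that $T_{11}=1/2$, as in the proof of Theorem \ref{MainResult} (iii), and apply the same lemma.
\end{proof}

The algebraic counterexamples just constructed all become unimodular when a single infinitesimal is adjoined.

\begin{cor}
\label{Stable}
Let $G$ be a noncyclic simple dimension group on $\Z^n$.
Order $G\oplus\Z^k$ by declaring a nonzero pair $(g,z)$ to be positive when $g\in G^+\smallsetminus\{0\}$.
If $G$ is algebraic, then $G\oplus\Z^k$ is unimodular for every $k\geq 1$.
For arbitrary $G$, it is unimodular whenever $k\geq 1$ and $\psi(Q)\geq Q^{-k}$ for arbitrarily large $Q$.
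\end{cor}

\begin{proof}
The common kernel of the states of $G\oplus\Z^k$ is $N\oplus\R^k$, of dimension $m+k\geq 2$.
It contains a nonzero rational vector, so the multiplier field is $\Q$.
An integral functional which does not vanish on $\Z^k$ has norm at least $1$ on this kernel, so $\psi(Q)$ is unchanged for large $Q$.
Therefore $G\oplus\Z^k$ is not hypersingular: in the algebraic case by Corollary \ref{Algebraic}, and in the other case because the first exponent in \eqref{Hypersingular} now exceeds $k$.
Apply Theorem \ref{MainResult} (i).
\end{proof}

The next result measures the set of counterexamples.
Its last assertion, which is in the spirit of \cite{Riedel:counter}, explains the restriction $d\leq n-2$.

\begin{cor}
\label{Dimension}
Among all real $d\times n$ matrices $\pi$, those which define a simple dimension group that is not unimodular form a set of Hausdorff dimension at most $nd-(n-d-1)$.
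For $d=n-1\geq 2$, this set has full dimension $nd$.
\end{cor}

\begin{proof}
The bound is trivial for $m=1$, so let $m\geq 2$.
On matrices of rank $d$, the map $\pi\mapsto\ker\pi$ is a smooth fibre bundle over a Grassmannian of dimension $dm$.
It suffices to show that the subspaces $N$ not covered by Theorem \ref{MainResult} (i) have dimension at most $dm-m+1$.
Those with $K\neq\Q$ lie in countably many smaller Grassmannians, of dimension at most $m(n/2-m)\leq dm-m$.

In the hypersingular case, there is an integer $C$ such that $\|f|_N\|\leq C\|f\|^{1-n}$ for infinitely many integral $f$.
For fixed $C$ and $f$, this places $N$ within $O(\|f\|^{-n})$ of the codimension $m$ submanifold of subspaces annihilated by $f$.
These submanifolds are all congruent under rotations, so such $N$ are covered by $O(\|f\|^{n(dm-m)})$ balls of radius $\|f\|^{-n}$.
As $\sum_f\|f\|^{n(dm-m-\alpha)}$ converges for $\alpha>dm-m+1$, the bound follows.

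Now let $n\geq 3$ and $N=\R z$, and suppose that $z$ is badly approximable, meaning that $|f(z)|\gg\|f\|^{1-n}$ for all nonzero integral $f$.
Such lines have full dimension \cite{Schmidt:bad}, so it is enough to show that $G$ is not unimodular.
If it were, take a sequence as in Lemma \ref{LimitShape}, along which we may assume that $c(z)/\|c(z)\|$ converges to a unit vector $v\in\ker Z^\infty$.
Applying $Z^\infty$ shows that $c^\infty(y_1),\dots,c^\infty(y_d),v$ are independent.
Hence
\[ (h_1\cdots h_n)^{-1}=|\det c|\asymp\|c(z)\|. \]
Since $c$ is bounded, $\|f_i\|\ll h_i$, and so $|c(z)_i|\gg h_i^{-n}$.
Multiplying these inequalities gives $\prod_i|c(z)_i|\gg\|c(z)\|^n$, so no coordinate of $v$ vanishes.
However, $Z^\infty$ has rank $d$, and each of its $d+1$ columns has at most one nonzero entry.
Its kernel is therefore spanned by a vector with at most two nonzero coordinates, a contradiction.
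\end{proof}

Finally, we remove the assumption of simplicity.
Order ideals and quotients of dimension groups are dimension groups, and in particular are torsion-free.
So a finitely generated dimension group has a finite chain of order ideals with simple quotients, which we call its composition factors.
The reduction to these is routine; compare the study of injective inductive systems in \cite{Handelman}.

\begin{cor}
\label{Nonsimple}
A finitely generated dimension group is unimodular if and only if its composition factors are.
In particular, it is unimodular if each composition factor has one state or satisfies the hypotheses of Theorem \ref{MainResult} \textup{(i)}.
\end{cor}

\begin{proof}
Let $I$ be an order ideal of $G$.
It is enough to show that $G$ satisfies \eqref{Criterion} if and only if $I$ and $G/I$ do.
If an element of $I^+$ lies in the cone of a positive basis of $G$, then the basis vectors occurring in it belong to $I$.
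So once the cone contains a positive generating set of $I$, the basis splits into a positive basis of $I$ and a lift of a positive basis of $G/I$.
This proves one direction.

For the other, note first that two positive lifts $g',g''$ of an element of $G/I$ dominate a third.
Indeed, $g'-z\leq g''$ for some $z\in I^+$, and we may interpolate between $0,g'-z$ and $g',g''$.

Now let $F\subseteq G^+$ be finite.
Choose positive lifts $g_1,\dots,g_k$ of a basis of $G/I$ such that each $x\in F$ is congruent modulo $I$ to a sum $\sum_i a_{xi}g_i$ with $a_{xi}\in\Z_{\geq 0}$.
This sum is at most $x+z$ for some $z\in I^+$.
By Riesz decomposition, we can replace each occurrence of each $g_i$ in it by a smaller positive lift, so that the sum becomes at most $x$.
By the preceding paragraph, one lift of each basis vector can be used for all its occurrences and for all $x\in F$.
With these new lifts, every $x-\sum_i a_{xi}g_i$ lies in $I^+$.
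Adjoining a positive basis of $I$ whose cone contains these differences gives the required basis of $G$.
\end{proof}

\end{document}
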